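# Improved lower bounds on the depth and size of sorting networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every sorting network on n inputs has depth at least (3.409 − o(1)) log₂ n and at least (1.354 − o(1)) n log₂ n comparators. The best previous constants, 3.27 and 1.12, date from 1995. Both proofs are self-contained and use no computer search.

## 1. Previous work and new results

All logarithms are to base 2, except ln. Let t_n and s_n be the minimum depth and the minimum size of a sorting network on n channels.

Codish, Cruz-Filipe, Ehlers, Müller and Schneider-Kamp [2] studied the first and last layers of sorting networks. Using a SAT computation, they proved that t_n ≥ 10 for all n ≥ 17, with equality at n = 17. See Wang [8] for a recent table of small cases.

This paper concerns lower bounds for general n. Ajtai, Komlós and Szemerédi [1] showed that t_n = O(log n) and s_n = O(n log n), so the problem is to determine the constants. Counting gives s_n ≥ (1 − o(1)) n log n and t_n ≥ (2 − o(1)) log n. Yao [9] raised the depth constant to about 2.41. Kahale, Leighton, Ma, Plaxton, Suel and Szemerédi [4] proved

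$$t_n\ge (c-o(1))\log n\quad\text{with } c\approx 3.27,\qquad s_n\ge(1.12-o(1))\,n\log n .$$

The depth bound is cited as the record in [3], and I know of no later improvement of either constant. We improve both.

**Theorem 1 (depth).** Let

$$C=1+\frac1{\log(4/3)}=3.4094\ldots$$

A sorting network of depth d on n ≥ 2 channels satisfies n < 10d·2^{d/C}. Consequently

$$t_n\ \ge\ C\,(\log n-\log\log n)-19 .$$

**Theorem 2 (size).** Let

$$C'=\frac{\log 3}{2\log(3/2)}=1.3547\ldots$$

Then

$$s_n\ \ge\ C'\,n\log n-\tfrac12\, n\log\log n-O(n).$$

These bounds improve the previous ones for all sufficiently large n. They do not settle small cases such as t₁₈.

**Ideas and credit.** The depth proof uses two known ingredients.

- The first is the cost of forcing a value onto a wire, which is subadditive at a comparator. It goes back to Alekseev (see [6, §5.3.4]) and Yao [9].
- The second is that a wire close to the end of the network can carry only a short range of ranks. As I recall it, this also underlies the depth bound of [4]. Related arguments appear in [2] and [3].

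The new step is to measure the cost from all n inputs along a chain at once, and to combine the resulting wire masses in an ℓ^p norm with p = log(8/3).

The size proof uses a new potential. It combines a sensitivity term, in the spirit of Khrapchenko [5], with the entropy of the rank carried by a wire. We prove a trade-off between the progress that one comparator can make on the two terms. One step uses the observation called *access stability* in [3].

## 2. Preliminaries

A comparator network is a sequence of layers, each consisting of comparators on disjoint pairs of channels. Comparators may have either orientation.

Identify a 0–1 input with the set X ⊆ [n] of positions holding a 1. The *wire* (t,i) is channel i after t layers. Its value is a monotone Boolean function f_{t,i}(X), with f_{t,i}(∅) = 0 and f_{t,i}([n]) = 1. A comparator replaces two functions f, g by f∨g and f∧g.

The input wire (0,i) computes the indicator of i ∈ X. The outputs of a sorting network compute the indicators of |X| ≥ r, for r = 1, …, n.

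An *edge* is a pair X ⊂ Y of subsets of [n] with |Y| = |X| + 1.

**Fact 3.** For every edge X ⊂ Y and every t, exactly one of f_{t,1}, …, f_{t,n} takes different values on X and Y.

*Proof.* By monotonicity, the two vectors of wire values are ordered coordinatewise. Comparators preserve the number of ones, so these vectors have |X| and |X| + 1 ones. ∎

## 3. The depth bound

Put

$$p=\log(8/3),\qquad \eta=2^{-1/p},\qquad \gamma=1-\frac1p=\frac1C .$$

We will use that p > 1, 2^{1−p} = 3/4, η^p = 1/2 and 1/2 < η < 1.

### 3.1 Costs

For 0 ≤ m < n let I_m = {1, …, m}. For a wire function f, define its *cost* at m by

$$c_f(m)=\min\{|S| : f(I_m\cup S)=1\}.$$

Thus c_f(m) = 0 exactly when f(I_m) = 1. At every m,

$$c_{f\vee g}=\min(c_f,c_g),\qquad \max(c_f,c_g)\le c_{f\wedge g}\le c_f+c_g. \tag{1}$$

The last inequality follows from monotonicity, by taking the union of optimal sets for f and g.

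**Lemma 4.** Let f = f_{t,i} be a wire function of a sorting network of depth d, and let k be a positive integer. At most 2^{d−t} + k values of m satisfy 1 ≤ c_f(m) < k.

*Proof.* Let α = min{|X| : f(X) = 1} and β = max{|X| : f(X) = 0}.

Fix r with α ≤ r ≤ β + 1. By monotonicity, f equals 1 on some r-set and 0 on some (r−1)-set. The containment graph between the (r−1)-sets and the r-sets is connected. Hence f changes value on some edge X ⊂ Y with |Y| = r.

By Fact 3, no other wire at time t changes on this edge. The output computing "at least r ones" does change. That output must therefore be reachable from wire (t,i) by a directed path through the remaining layers.

At most 2^{d−t} outputs are reachable from one wire. Since r was arbitrary, β − α + 2 ≤ 2^{d−t}.

Finally, if 1 ≤ c_f(m) < k, then m ≤ β and m + c_f(m) ≥ α. So α − k < m ≤ β, which allows at most β − α + k values of m. ∎

### 3.2 Mass at a comparator

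For a positive integer k, let φ_k(c) = c^{−1/p} if 1 ≤ c < k, and φ_k(c) = 0 otherwise. Define the *mass* of f with cutoff k by

$$M_k(f)=\sum_{m=0}^{n-1}\varphi_k\big(c_f(m)\big).$$

The choice of p balances two things a comparator can do. It can turn equal masses (M, M) into (M, ηM), by doubling costs on one output. It can also split (M, 0) into (M/2, M/2). Each operation multiplies the sum of p-th powers by 3/4. The next lemma shows that no comparator does better.

**Lemma 5.** For all wire functions f, g and all k,

$$M_{2k}(f\vee g)^p+M_{2k}(f\wedge g)^p\ \ge\ \tfrac34\big(M_k(f)^p+M_k(g)^p\big).$$

*Proof.* Write

$$a_m=\varphi_k(c_f(m)),\quad b_m=\varphi_k(c_g(m)),\quad a'_m=\varphi_{2k}(c_{f\vee g}(m)),\quad b'_m=\varphi_{2k}(c_{f\wedge g}(m)).$$

We first show that

$$a'_m\ge\min(a_m,b_m),\qquad a'_m+b'_m\ge\max(a_m,b_m)+\eta\min(a_m,b_m). \tag{2}$$

By symmetry, assume c_f(m) ≤ c_g(m).

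- If c_f(m) = 0, then a_m = 0. By (1), c_{f∧g}(m) = c_g(m), so b′_m ≥ b_m. This gives (2).
- If c_f(m) ≥ 1, then a′_m ≥ a_m ≥ b_m. This gives (2) when b_m = 0. When b_m > 0, (1) gives 1 ≤ c_{f∧g}(m) ≤ 2c_g(m) < 2k. Hence b′_m ≥ ηb_m, and (2) follows.

Let A, B, A′, B′ be the sums over m of a_m, b_m, a′_m, b′_m. Put

$$w=\sum_m\min(a_m,b_m),\qquad x=A+B-2w\ge0 .$$

Summing (2) gives

$$A'\ge w,\qquad A'+B'\ge w+\eta w+x. \tag{3}$$

Since A, B ≥ w, convexity gives A^p + B^p ≤ w^p + (w+x)^p. It therefore suffices to prove

$$A'^p+B'^p\ge\tfrac34\big(w^p+(w+x)^p\big). \tag{4}$$

For every y ≥ 0 we have

$$w^p+(\eta w+y)^p\ge\tfrac34\big(w^p+(w+y)^p\big). \tag{5}$$

Indeed, equality holds at y = 0. The derivative in y of the left side is at least that of the right side, because

$$(\eta w+y)^{p-1}\ge\Big(\frac{w+y}2\Big)^{p-1}=\tfrac34(w+y)^{p-1}.$$

*Case 1: x ≤ (1−η)w.* Put z = ηw + x, so that z ≤ w. The tangent-line inequality for the p-th power, together with (3), gives

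$$A'^p+B'^p-w^p-z^p\ \ge\ pw^{p-1}(A'-w)+pz^{p-1}(B'-z)\ \ge\ pz^{p-1}(A'+B'-w-z)\ \ge\ 0 .$$

Now (5) with y = x gives (4).

*Case 2: x > (1−η)w.* The function

$$D(y)=(w+\eta w+y)^p-(w+y)^p-w^p$$

is nondecreasing for y ≥ 0. At y₀ = (1−η)w, the left side of (5) equals 2w^p = (3/4)(2w)^p. So (5) says that D(y₀) ≥ 0, and hence D(x) ≥ 0. By convexity and (3),

$$A'^p+B'^p\ \ge\ 2^{1-p}(A'+B')^p\ \ge\ \tfrac34(w+\eta w+x)^p\ \ge\ \tfrac34\big(w^p+(w+x)^p\big).$$

This is (4). ∎

### 3.3 Proof of Theorem 1

Take a sorting network of depth d on n ≥ 2 channels, so d ≥ 1. For 0 ≤ t ≤ d put k_t = 2^{d−t} and

$$V_t=\Big(\frac1n\sum_{i=1}^n M_{k_t}(f_{t,i})^p\Big)^{1/p}.$$

**The two ends.** The input wire i has cost 1 for m < i and cost 0 otherwise. Since k₀ ≥ 2, its mass is i. The power mean inequality gives V₀ ≥ (n+1)/2. At the other end k_d = 1, so V_d = 0.

**One layer.** Fix t < d and write k = k_{t+1}, so that k_t = 2k. Apply Lemma 5, with cutoff 2k, to every comparator in layer t+1. For a channel unused in that layer, use M_{4k} ≥ M_{2k}. Since (3/4)^{1/p} = 2^{−γ}, we obtain

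$$\Big(\frac1n\sum_{i=1}^n M_{4k}(f_{t+1,i})^p\Big)^{1/p}\ge 2^{-\gamma}V_t. \tag{6}$$

Next we lower the cutoff from 4k to k. For a wire f at time t+1, Lemma 4 shows that at most 5k values of m satisfy k ≤ c_f(m) < 4k. Each contributes at most k^{−1/p} to the mass. Hence

$$M_{4k}(f)\le M_k(f)+5k^{\gamma}.$$

By Minkowski's inequality and (6),

$$2^{-\gamma}V_t\le V_{t+1}+5k^\gamma .$$

Dividing by k^γ gives

$$k_t^{-\gamma}V_t\le k_{t+1}^{-\gamma}V_{t+1}+5 .$$

**Conclusion.** Summing over t = 0, …, d−1 gives 2^{−γd}V₀ ≤ 5d. Therefore

$$n+1\le 10d\,2^{d/C}.$$

If d ≤ 4 log n, this yields d ≥ C(log n − log log n − log 40), and C log 40 < 19. If d > 4 log n, the claimed bound holds because C < 4. ∎

## 4. The size bound

Put κ = log(3/2). Let H denote Shannon entropy and h the binary entropy function.

**Lemma 6.** For 0 ≤ π ≤ 1,

$$(1-\pi)\log(1+\pi)+\pi\log(2-\pi)\le\kappa\,h(\pi).$$

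*Proof.* Put y = (1−2π)² ∈ [0,1]. By concavity of the logarithm, the left side is at most log(1 + 2π(1−π)) = log((3−y)/2). We have the standard expansions

$$\frac1\kappa\log\frac{3-y}2=1-\sum_{j\ge1}a_jy^j,\qquad h(\pi)=1-\sum_{j\ge1}b_jy^j,$$

where

$$a_j=\frac1{j\,3^j\ln(3/2)},\qquad b_j=\frac1{2j(2j-1)\ln2}.$$

Setting y = 1 shows that Σa_j = Σb_j = 1. The ratio a_j/b_j is proportional to (2j−1)/3^j, which is nonincreasing for j ≥ 1. So there is a J with a_j ≥ b_j for j ≤ J and a_j ≤ b_j for j > J. Then

$$\sum_j(a_j-b_j)y^j=\sum_j(a_j-b_j)(y^j-y^J)\ge0,$$

because every term of the last sum is nonnegative. ∎

### 4.1 The potential

Let ∅ = X₀ ⊂ X₁ ⊂ … ⊂ X_n = [n] be a uniformly random maximal chain. Given X_m, the next set adds a uniformly random element outside X_m. The previous set omits a uniformly random element of X_m.

For a nonconstant monotone function f, define:

- T_f = min{m : f(X_m) = 1}, the time at which f switches;
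- when f(X) = 0, the fraction u_f(X) of elements i ∉ X with f(X ∪ {i}) = 1;
- when f(Y) = 1, the fraction v_f(Y) of elements i ∈ Y with f(Y ∖ {i}) = 0.

The sensitivity term is

$$\Phi(f)=\mathbb E\,\log\big(u_f(X_{T_f-1})+v_f(X_{T_f})\big).$$

Both summands inside the logarithm are positive, since the chain itself supplies an element counted by each.

Fix 0 < ε ≤ 1. Let Z be an integer-valued random variable, independent of the chain, with Pr[Z = z] proportional to 2^{−ε|z|}. With q = 2^{−ε},

$$H(Z)=\log\frac{1+q}{1-q}+\frac{2\varepsilon q}{1-q^2}=\log\frac1\varepsilon+O(1). \tag{7}$$

The potential is

$$\Psi(f)=\Phi(f)-\kappa\,H(T_f+Z).$$

The noise Z serves only to absorb a shift by one step in the proof below.

### 4.2 The potential at a comparator

Call two nonconstant monotone functions *separated* if there is no edge on which both change value. By Fact 3, the two functions entering a comparator are separated.

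**Lemma 7.** If f and g are separated, then

$$\Psi(f\vee g)+\Psi(f\wedge g)-\Psi(f)-\Psi(g)\le2\kappa+2\varepsilon .$$

*Proof.* Let S = T_{f∨g} and T = T_{f∧g}. Then {S,T} = {T_f,T_g}, and S < T by separation. For integers z define

$$P(z)=\Pr[S+Z=z],\quad Q(z)=\Pr[T+Z=z],\quad W=P+Q,\quad \pi=Q/W .$$

The functions P and Q are everywhere positive, and Σ_z W(z) = 2. Put

$$R=\sum_z W(z)\,h(\pi(z)).$$

We show that the total entropy falls by at most 2 − R, while the total of Φ rises by at most κR + 2ε.

**Step 1: the entropy term.** Let F and G be the probability mass functions of T_f + Z and T_g + Z. Then F + G = W. Hence

$$H(S+Z)+H(T+Z)=-\sum W\log W+R,$$

$$H(T_f+Z)+H(T_g+Z)=-\sum W\log W+\sum W\,h(F/W).$$

Since h ≤ 1,

$$H(T_f+Z)+H(T_g+Z)-H(S+Z)-H(T+Z)\le2-R. \tag{8}$$

**Step 2: splitting the change in Φ.** Let f₁ be whichever of f, g switches at time S, and let f₂ be the other. This labelling depends on the chain. Then

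$$\Phi(f\vee g)+\Phi(f\wedge g)-\Phi(f)-\Phi(g)=\mathbb E L_1+\mathbb E L_2,$$

where

$$L_1=\log\frac{u_{f\vee g}(X_{S-1})+v_{f\vee g}(X_S)}{u_{f_1}(X_{S-1})+v_{f_1}(X_S)},\qquad
L_2=\log\frac{u_{f\wedge g}(X_{T-1})+v_{f\wedge g}(X_T)}{u_{f_2}(X_{T-1})+v_{f_2}(X_T)}.$$

**Step 3: a pointwise bound on L₁.** Write X = X_{S−1} and Y = X_S. Both functions vanish at X, while f₁(Y) = 1 and f₂(Y) = 0. We have three relations.

- u_{f∨g}(X) = u_{f₁}(X) + u_{f₂}(X), by separation.
- v_{f∨g}(Y) = v_{f₁}(Y), because f₂ vanishes on all subsets of Y.
- u_{f∧g}(Y) = u_{f₂}(Y) ≥ u_{f₂}(X).

The last inequality is access stability. If f₂(X ∪ {i}) = 1, then i ∉ Y because f₂(Y) = 0, and f₂(Y ∪ {i}) = 1 by monotonicity. So in passing from X to Y, the numerator of u_{f₂} does not decrease and its denominator decreases.

Define

$$r=\frac{u_{f_2}(X)}{u_{f_1}(X)},\qquad b=\frac{u_{f\wedge g}(Y)}{v_{f\vee g}(Y)},\qquad \psi(x,y)=\log\Big(1+\frac{xy}{x+y}\Big),$$

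with ψ(0,0) = 0. The harmonic mean is concave and nondecreasing in each variable on [0,∞)², so the same is true of ψ. The three relations give

$$L_1=\log\Big(1+\frac{u_{f_2}(X)}{u_{f_1}(X)+v_{f_1}(Y)}\Big)=\psi\Big(r,\frac{u_{f_2}(X)}{v_{f_1}(Y)}\Big)\le\psi(r,b). \tag{9}$$

**Step 4: averaging.** We claim that for each 1 ≤ m ≤ n,

$$\mathbb E\big[r\,\mathbf 1_{S=m}\big]\le\Pr[S=m],\qquad \mathbb E\big[b\,\mathbf 1_{S=m}\big]\le\Pr[T=m+1]. \tag{10}$$

For the first inequality, condition on X_{m−1} = U. Only sets with f(U) = g(U) = 0 contribute. With probability u_f(U), the next step switches f, and then r = u_g(U)/u_f(U). This contributes u_g(U) if u_f(U) > 0, and nothing otherwise. Likewise, the event that g switches contributes at most u_f(U). The total is at most

$$u_f(U)+u_g(U)=\Pr[S=m\mid X_{m-1}=U].$$

For the second inequality, condition on X_m = U. Only sets with f(U) ≠ g(U) contribute. The conditional probability of S = m is v_{f∨g}(U). So the conditional expectation is at most

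$$u_{f\wedge g}(U)=\Pr[T=m+1\mid X_m=U].$$

This proves (10).

Multiply (10) by Pr[Z = z−m] and sum over m. The distribution of Z gives Q(z+1) ≤ 2^ε Q(z). Therefore

$$\mathbb E[r\mid S+Z=z]\le1,\qquad \mathbb E[b\mid S+Z=z]\le\frac{Q(z+1)}{P(z)}\le\frac{2^\varepsilon Q(z)}{P(z)}.$$

By (9), Jensen's inequality and the monotonicity of ψ,

$$\mathbb E[L_1\mid S+Z=z]\le\log\Big(1+\frac{2^\varepsilon Q(z)}{P(z)+2^\varepsilon Q(z)}\Big)\le\varepsilon+\log(1+\pi(z)).$$

Thus

$$\mathbb E L_1\le\varepsilon+\sum_zP(z)\log(1+\pi(z)). \tag{11}$$

**Step 5: the dual bound.** Define the dual function, chain and noise by

$$f^*(U)=1-f([n]\setminus U),\qquad X^*_m=[n]\setminus X_{n-m},\qquad Z^*=-Z,$$

and define the dual of g in the same way. The dual functions are monotone and separated. The dual chain and noise have the same joint distribution as the original ones.

This transformation exchanges ∨ with ∧ and u with v. It replaces each switching time τ by n+1−τ. It therefore exchanges L₁ with L₂, and it exchanges P with Q up to the reflection z ↦ n+1−z. Applying (11) to the dual pair gives

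$$\mathbb E L_2\le\varepsilon+\sum_zQ(z)\log(2-\pi(z)). \tag{12}$$

Since P = (1−π)W and Q = πW, inequalities (11), (12) and Lemma 6 give

$$\mathbb E L_1+\mathbb E L_2\le2\varepsilon+\kappa R .$$

Adding κ times (8) proves the lemma. ∎

### 4.3 Proof of Theorem 2

Take a sorting network with s comparators on n ≥ 2 channels. Apply its comparators one at a time, and track the sum of Ψ over the n current wires.

**Inputs.** For an input function f, the time T_f is uniform on [n], and

$$u_f(X_{T_f-1})+v_f(X_{T_f})=\frac1{n+1-T_f}+\frac1{T_f}=\frac{n+1}{T_f(n+1-T_f)} .$$

Using n! ≥ (n/e)^n, we get

$$\Phi(f)=\log(n+1)-\frac2n\log n!\le4-\log n .$$

Also H(T_f + Z) ≥ H(T_f) = log n, by independence. Hence

$$\Psi(f)\le4-(1+\kappa)\log n .$$

**Outputs.** For an output function f, the time T_f is constant, and u_f(X_{T_f−1}) = v_f(X_{T_f}) = 1. Hence

$$\Psi(f)=1-\kappa H(Z).$$

**Conclusion.** By Lemma 7, each comparator raises the sum by at most 2κ + 2ε. Therefore

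$$(2\kappa+2\varepsilon)\,s\ \ge\ n\big((1+\kappa)\log n-\kappa H(Z)-3\big).$$

Take ε = 1/log n. By (7), H(Z) = log log n + O(1), so

$$s\ \ge\ \frac{1+\kappa}{2\kappa}\,n\log n-\tfrac12\,n\log\log n-O(n).$$

Since 1 + κ = log 3, the leading constant is C′. ∎
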